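\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of the infrared bound]
{A short proof of the infrared bound\\ in the quantum Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bj\"ornberg's space--time infrared bound for
the transverse field Ising model.  Space and time are handled by one
and the same inequality for a finite transfer matrix, and Gaussian
domination is not needed.  The argument also replaces the constant 48
in the bound by the optimal constant 2.
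\end{abstract}

\maketitle

\section{Introduction}

An infrared bound compares the two-point function of a spin system, in
Fourier space, with that of a free field.  Such bounds were proved for
classical systems by Fr\"ohlich, Simon and Spencer~\cite{fss}, and for
quantum systems by Dyson, Lieb and Simon~\cite{dls};  see~\cite{bu}
for a survey.  The bound of~\cite{dls} concerns correlations which have
been integrated over imaginary time.  For the transverse field Ising
model, Bj\"ornberg~\cite{bjo13} obtained a bound which also decays in
the frequency dual to time.  His result has been used to establish
mean-field behaviour of the susceptibility~\cite{bjo13,ks} and the
vanishing of the critical magnetization~\cite{bjo15}.  The purpose of
this article is to prove it by elementary linear algebra.

Let $d,N\geq1$, let $\Lambda=(\ZZ/2N)^d$, and fix
$\lambda,\delta,\beta\in(0,\infty)$.  The model has inverse
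temperature $\beta$ and Hamiltonian
\[
H_\Lambda=-\lambda\sum_{x\in\Lambda}\sum_{j=1}^d
\sigma^{(3)}_x\sigma^{(3)}_{x+e_j}
-\delta\sum_{x\in\Lambda}\sigma^{(1)}_x
\]
on $\bigotimes_{x\in\Lambda}\CC^2$, where the $e_j$ are the coordinate
vectors and
\[
\sigma^{(1)}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma^{(3)}=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
As in~\cite{bjo13}, the bound is formulated in terms of the path
integral for this model, which we recall first.

\subsection{Graphical representation}

Under the expectation $E$, let the following objects be independent
for $x\in\Lambda$:  a uniform element $\xi_x$ of $\{0,1\}$, and a
Poisson process $D_x$ of rate $\delta$ on $[0,\beta)$, conditioned to
have an even number of points.  Put
$\sigma(x,t)=(-1)^{\xi_x+|D_x\cap[0,t]|}$, and regard $t$ as a point
on a circle of length $\beta$.

\begin{definition}
The \emph{space--time Ising measure} is given by
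$\mu(f)=E[fe^R]/E[e^R]$, where
\[
R=\lambda\sum_{x\in\Lambda}\sum_{j=1}^d\int_0^\beta
\sigma(x,t)\sigma(x+e_j,t)\,dt.
\]
\end{definition}

The \emph{Schwinger function} is
$c(x,t)=\mu(\sigma(0,0)\sigma(x,t))$.  It coincides with
$\tr(e^{-(\beta-t)H_\Lambda}\sigma^{(3)}_xe^{-tH_\Lambda}\sigma^{(3)}_0)
/\tr(e^{-\beta H_\Lambda})$, see~\cite{bjo13}, but we will only use
the definition through $\mu$.

\subsection{Main result}

For $k\in\frac{2\pi}{2N}\Lambda$ and $l\in\frac{2\pi}{\beta}\ZZ$ write
\[
\hat c(k,l)=\sum_{x\in\Lambda}\int_0^\beta
c(x,t)e^{ik\cdot x+ilt}\,dt,
\qquad
\hat L(k)=\sum_{j=1}^d(1-\cos k_j).
\]
Let $\chi=\hat c(0,0)$ be the finite-volume susceptibility.  By
translation invariance, $\beta|\Lambda|\chi$ is the second moment of
$\sum_x\int_0^\beta\sigma(x,t)\,dt$ under $\mu$, so $\chi>0$.

\begin{theorem}[Infrared bound]\label{irb_thm}
For all $k\in\frac{2\pi}{2N}\Lambda$ and $l\in\frac{2\pi}{\beta}\ZZ$,
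\begin{equation}\label{main_eq}
\hat c(k,l)\leq\frac{1}{\chi^{-1}+2\lambda\hat L(k)+l^2/(4\delta)}.
\end{equation}
In particular, for $(k,l)\neq(0,0)$,
\begin{equation}\label{two_eq}
\hat c(k,l)\leq\frac{2}{2\lambda\hat L(k)+l^2/(2\delta)}.
\end{equation}
\end{theorem}

The main result of~\cite{bjo13}, Theorem~1.2 there,
is~\eqref{two_eq} with 48 in place of the numerator 2.  Writing
$a=2\lambda\hat L(k)$ and $b=l^2/(2\delta)$, the finer estimate
$\hat c(k,l)\leq(a+48b)/(a+b)^2$ is also recorded in~\cite{bjo13}.
This too follows from~\eqref{main_eq}, because
$(a+b)^2\leq(a+2b)(a+b/2)$.  The case $l=0$ of~\eqref{main_eq}
contains the bound of~\cite{dls} for this model.

When $N=1$, our sums count each pair of neighbours twice.  Counting
each pair once amounts to halving $\lambda$, and then~\eqref{main_eq}
still implies~\eqref{two_eq}.  Thus~\eqref{two_eq} holds under either
convention.

The numerator in~\eqref{two_eq} cannot be lowered.  Indeed, as
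$\lambda\downarrow0$ we have
$c(0,t)\to\cosh(\delta(\beta-2t))/\cosh(\beta\delta)$ and
$c(x,t)\to0$ for $x\neq0$.  Hence
$\hat c(k,l)\to4\delta\tanh(\beta\delta)/(4\delta^2+l^2)$, and one may
take $\beta$ and $l$ large.

\subsection{Discussion}

The proof in~\cite{bjo13}, which is the only one we have found in the
literature, establishes a form of Gaussian domination.  It uses
reflections in space, an infinite sequence of reflections in time, a
limit theorem for rapidly oscillating fields, and a comparison with
the random-cluster model.  Our proof uses none of these, nor does it
rely on the classical infrared bound or on~\cite{dls}.

We discretize time, in the manner of Suzuki~\cite{suzuki}.  It is
pointed out in~\cite[Section~1.3]{bjo13} that the usual classical
bound loses its dependence on $l$ when the mesh $\eps$ tends to zero.
The reason is that this bound is linear in the couplings $K_j$, while
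the coupling in the time direction is only of order $\log(1/\eps)$.
We show that $2K_j$ may be replaced by $\sinh 2K_j$.  In the time
direction this is of order $1/\eps$, exactly what is required.

The tools are classical.  Bounding a two-point function by
diagonalizing the transfer matrix and estimating a commutator is the
method of the appendix of~\cite{fss}, recently revisited by
Han~\cite{han}.  For the spectral representation and its consequences
see Sokal~\cite{sokal} and~\cite[Section~5.3]{adc}, and for the
transfer matrix in terms of Pauli matrices see~\cite{sml}.  Our last
step, a convexity estimate in terms of two moments of a spectral
measure, is modelled on the Falk--Bruch inequality~\cite{fb,dls}.  The
closest result we know of is due to Qiu~\cite[Proposition~6.1]{qiu},
who uses reflection positivity to sharpen the infrared bound for the
isotropic classical Ising model in three dimensions.  His bound
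implies that $2K$ may be replaced by $\sinh 2K$ in that model.

In the method of~\cite{fss}, as presented in~\cite{han}, each
coordinate direction yields a separate bound, and combining them costs
a factor equal to the dimension.  Here we instead estimate the
\emph{increment of the reciprocal} of the two-point function in each
direction.  These increments add up without loss, which is why
Gaussian domination can be dispensed with.

\section{The infrared bound}

Let $\Gamma=\prod_{j=1}^{d+1}\ZZ/M_j$ with all $M_j\geq2$, and let
$K_1,\dotsc,K_{d+1}>0$.  Write $\langle\cdot\rangle$ for expectation
in the classical Ising model which gives $s\in\{-1,+1\}^\Gamma$ a
probability proportional to
\[
\exp\Big(\sum_{u\in\Gamma}\sum_{j=1}^{d+1}K_js_us_{u+e_j}\Big).
\]
For $p=(p_1,\dotsc,p_{d+1})$ with $p_j\in\frac{2\pi}{M_j}\ZZ$, let
\[
S(p)=\sum_{u\in\Gamma}\langle s_0s_u\rangle e^{ip\cdot u}
=\frac{1}{|\Gamma|}\Big\langle\Big|
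\sum_{u\in\Gamma}s_ue^{ip\cdot u}\Big|^2\Big\rangle.
\]
Note that $S(p)>0$, since the last sum changes when one spin is
flipped and so does not vanish identically.

We will deduce Theorem~\ref{irb_thm} from two lemmas.  The first
contains the only inequality in the proof.

\begin{lemma}\label{step_lem}
For all $p$ and $j$,
\[
\frac{1}{S(p)}\geq\frac{1}{S(p-p_je_j)}+\sinh(2K_j)(1-\cos p_j).
\]
\end{lemma}

The second is the standard discrete approximation of $\mu$.  For
$n\geq2$ let $\eps=\beta/n$, and write $S_n$ for $S$ in the case
\begin{equation}\label{K_eq}
\Gamma=\Lambda\times(\ZZ/n),\qquad K_1=\dotsb=K_d=\eps\lambda,\qquad
e^{-2K_{d+1}}=\tanh(\eps\delta).
\end{equation}
If $l\in\frac{2\pi}{\beta}\ZZ$ then $\eps l\in\frac{2\pi}{n}\ZZ$, so
$S_n(k,\eps l)$ is defined.

\begin{lemma}\label{limit_lem}
For all $k$ and $l$ we have $\eps S_n(k,\eps l)\to\hat c(k,l)$ as
$n\to\infty$.
\end{lemma}

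We will twice use the following identity, valid for $K,\theta>0$:
\begin{equation}\label{dual_eq}
\text{if } e^{-2K}=\tanh\theta \text{ then }
\sinh 2K=\tfrac12(\coth\theta-\tanh\theta)=\frac{1}{\sinh2\theta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{irb_thm}]
Use Lemma~\ref{step_lem} to set the coordinates of $(k,\eps l)$ to
zero one at a time, and divide by $\eps$.  By~\eqref{K_eq}
and~\eqref{dual_eq}, this gives
\[
\frac{1}{\eps S_n(k,\eps l)}\geq\frac{1}{\eps S_n(0,0)}
+\frac{\sinh(2\eps\lambda)}{\eps}\hat L(k)
+\frac{1-\cos(\eps l)}{\eps\sinh(2\eps\delta)}.
\]
By Lemma~\ref{limit_lem} the right side converges to
$\chi^{-1}+2\lambda\hat L(k)+l^2/(4\delta)$, which is positive.
Taking reciprocals and using Lemma~\ref{limit_lem} once more, we
obtain~\eqref{main_eq}, and hence~\eqref{two_eq}.
\end{proof}

\subsection{Proof of Lemma~\ref{step_lem}}

Fix $j$, and put $M=M_j$ and $J=\sinh 2K_j$.  Separating out the
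$j$th coordinate, write $\Gamma=(\ZZ/M)\times\Gamma'$ and $p=(q,p')$.
We keep $p'$ fixed and abbreviate $S(q,p')$ to $S(q)$.  Let
$\eta=1-\cos q$.  There is nothing to prove if $\eta=0$, so assume
that $\eta>0$.

\medskip\noindent\emph{The transfer matrix.}
We work on $\bigotimes_{v\in\Gamma'}\CC^2$, whose standard basis is
indexed by the configurations $s\in\{-1,+1\}^{\Gamma'}$ of one layer.
Define $\theta>0$ by $\tanh\theta=e^{-2K_j}$.  The matrix
$e^{\theta\sigma^{(1)}}$ has $\cosh\theta$ on the diagonal and
$\sinh\theta$ off it.  Therefore
\[
V=\exp\Big(\theta\sum_{v\in\Gamma'}\sigma^{(1)}_v\Big)
\]
has entries $V(s,s')$ proportional to $\exp(K_j\sum_vs_vs'_v)$, the
weight of the bonds between two consecutive layers.  Let $U$ be a
positive diagonal matrix with $U(s,s)$ proportional to the weight of
the bonds within a layer, and set
\[
B=V^{1/2}U^{1/2},\qquad T=B^*B=U^{1/2}VU^{1/2}.
\]
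Then $T$ is real, symmetric and positive definite.  We scale $U$ so
that $\tr(T^M)=1$.  The probability that the layers are
$s^0,\dotsc,s^{M-1}$ is then $\prod_{m\in\ZZ/M}T(s^m,s^{m+1})$.  By
translation invariance in $\Gamma'$, it follows that
\begin{equation}\label{trace_eq}
S(q)=\sum_{m=0}^{M-1}e^{iqm}\,\tr(\Phi^*T^m\Phi T^{M-m}),
\end{equation}
where
$\Phi=|\Gamma'|^{-1/2}\sum_{v\in\Gamma'}e^{ip'\cdot v}\sigma^{(3)}_v$.
The same formula holds with $0$ in place of $q$.

\medskip\noindent\emph{The spectral representation.}
Choose a real orthonormal basis of eigenvectors of $T$, with
eigenvalues $\tau_a>0$.  Let $\Phi_{ab}$ be the entries of $\Phi$ in
this basis, and let $w_{ab}=|\Phi_{ab}|^2$.  Since $\Phi$ is diagonal
in the standard basis and the new basis is real, $w_{ab}=w_{ba}$.  The
trace in~\eqref{trace_eq} equals
$\sum_{a,b}w_{ab}\tau_a^m\tau_b^{M-m}$.

The terms with $\tau_a=\tau_b$ contribute nothing to $S(q)$, and a
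nonnegative amount to $S(0)$.  If $\tau_a>\tau_b$, we combine the
terms $(a,b)$ and $(b,a)$.  With $r=\tau_b/\tau_a$, and using
$e^{iqM}=1$, they contribute $w_{ab}\tau_a^M$ times
\[
\begin{split}
\sum_{m=0}^{M-1}e^{iqm}(r^m+r^{M-m})
&=(1-r^M)\Big(\frac{1}{1-re^{iq}}+\frac{re^{-iq}}{1-re^{-iq}}\Big)\\
&=\frac{(1-r^M)(1-r^2)}{(1-r)^2+2r(1-\cos q)}.
\end{split}
\]
This is also valid with $0$ in place of $q$.  Hence
\begin{equation}\label{spec_eq}
S(q)=\sum_{\tau_a>\tau_b}\frac{\rho_{ab}}{\eta_{ab}+\eta}
\qquad\text{and}\qquad
S(0)\geq\sum_{\tau_a>\tau_b}\frac{\rho_{ab}}{\eta_{ab}},
\end{equation}
where
\[
\rho_{ab}=\frac{w_{ab}}{2}(\tau_a^M-\tau_b^M)
\Big(\frac{\tau_a}{\tau_b}-\frac{\tau_b}{\tau_a}\Big)\geq0,
\qquad
\eta_{ab}=\frac{(\tau_a-\tau_b)^2}{2\tau_a\tau_b}>0.
\]

\medskip\noindent\emph{The sum rule.}
We claim that
\begin{equation}\label{sum_eq}
\sum_{\tau_a>\tau_b}\rho_{ab}\leq\frac1J.
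\end{equation}
Let $A=B\Phi B^{-1}$.  Using first the symmetry of $w$, and then
$T=B^*B$,
\begin{equation}\label{comm_eq}
\begin{split}
2\sum_{\tau_a>\tau_b}\rho_{ab}
&=\sum_{a,b}w_{ab}\big(\tau_a^{M+1}\tau_b^{-1}-\tau_a^{M-1}\tau_b\big)\\
&=\tr\big(T^{M-1}(T\Phi T^{-1}\Phi^*T-\Phi^*T\Phi)\big)\\
&=\tr\big(T^{M-1}B^*(AA^*-A^*A)B\big).
\end{split}
\end{equation}
The commutator can be computed exactly.  Since $U$ commutes with
$\Phi$, and $\sigma^{(1)}$ anticommutes with $\sigma^{(3)}$,
\[
A=V^{1/2}\Phi V^{-1/2}
=|\Gamma'|^{-1/2}\sum_{v\in\Gamma'}e^{ip'\cdot v}A_v,
\qquad A_v=e^{\theta\sigma^{(1)}_v}\sigma^{(3)}_v.
\]
Operators at different sites commute, while
$A_vA_v^*=e^{2\theta\sigma^{(1)}_v}$ and
$A_v^*A_v=e^{-2\theta\sigma^{(1)}_v}$.  Thus, by~\eqref{dual_eq},
\[
AA^*-A^*A=\frac{2\sinh2\theta}{|\Gamma'|}
\sum_{v\in\Gamma'}\sigma^{(1)}_v\leq\frac2J\,I
\]
in the order of Hermitian matrices.  As $T^{M-1}$ is positive
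definite, \eqref{comm_eq} is at most $(2/J)\,\tr(T^{M-1}B^*B)=2/J$.
This proves~\eqref{sum_eq}.

\medskip\noindent\emph{Conclusion.}
Let $\alpha=1/S(0)$.  The Cauchy--Schwarz inequality gives
\[
\frac{(\alpha+J\eta)^2}{\eta_{ab}+\eta}
\leq\frac{\alpha^2}{\eta_{ab}}+J^2\eta.
\]
Multiply by $\rho_{ab}$ and sum.  By~\eqref{spec_eq}
and~\eqref{sum_eq},
\[
(\alpha+J\eta)^2S(q)\leq\alpha^2S(0)+J\eta=\alpha+J\eta.
\]
Hence $1/S(q)\geq\alpha+J\eta$, which is the assertion of the lemma.
\qed

\subsection{Proof of Lemma~\ref{limit_lem}}

Let $s_{(x,m)}=\sigma(x,m\eps)$ for $x\in\Lambda$ and $m\in\ZZ/n$.
For an unconditioned Poisson process of rate $\delta$, the numbers of
points in the $n$ intervals $(m\eps,(m+1)\eps]$ are independent.  Each
is even with probability $e^{-\eps\delta}\cosh(\eps\delta)$ and odd
with probability $e^{-\eps\delta}\sinh(\eps\delta)$.  Prescribing the
cyclic sequence $(s_{(x,m)})_{m\in\ZZ/n}$, with $|D_x|$ even, is the
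same as prescribing $\xi_x$ and these $n$ parities:  the $m$th parity
is odd exactly when $s_{(x,m)}\neq s_{(x,m+1)}$.  By~\eqref{K_eq}, the
law of $s$ under $E$ is therefore proportional to
$\exp(K_{d+1}\sum_{x,m}s_{(x,m)}s_{(x,m+1)})$.

Inserting the weight of the remaining bonds, we find that
\[
\eps S_n(k,\eps l)=\frac{E[F_ne^{R_n}]}{E[e^{R_n}]},
\]
where
\[
\begin{split}
R_n&=\lambda\sum_{x\in\Lambda}\sum_{j=1}^d\eps\sum_{m=0}^{n-1}
\sigma(x,m\eps)\sigma(x+e_j,m\eps),\\
F_n&=\sum_{x\in\Lambda}\eps\sum_{m=0}^{n-1}
\sigma(0,0)\sigma(x,m\eps)e^{ik\cdot x+ilm\eps}.
\end{split}
\]
These are Riemann sums, bounded in modulus by
$\lambda d\beta|\Lambda|$ and $\beta|\Lambda|$ respectively.  Almost
surely $\sigma$ has finitely many jumps, and then $R_n\to R$ and
\[
F_n\to F=\sum_{x\in\Lambda}\int_0^\beta
\sigma(0,0)\sigma(x,t)e^{ik\cdot x+ilt}\,dt.
\]
By bounded convergence, $\eps S_n(k,\eps l)\to\mu(F)=\hat c(k,l)$.
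\qed

\begin{thebibliography}{99}

\bibitem{adc}
M.~Aizenman and H.~Duminil-Copin.
Marginal triviality of the scaling limits of critical 4D Ising and
$\phi^4_4$ models.
\emph{Ann. of Math.} 194:163--235, 2021.

\bibitem{bjo13}
J.~E. Bj\"ornberg.
Infrared bound and mean-field behaviour in the quantum Ising model.
\emph{Comm. Math. Phys.} 323:329--366, 2013.  arXiv:1205.3385.

\bibitem{bjo15}
J.~E. Bj\"ornberg.
Vanishing critical magnetization in the quantum Ising model.
\emph{Comm. Math. Phys.} 337:879--907, 2015.  arXiv:1405.6946.

\bibitem{bu}
J.~E. Bj\"ornberg and D.~Ueltschi.
Reflection positivity and infrared bounds for quantum spin systems.
arXiv:2204.12896, 2022.

\bibitem{dls}
F.~J. Dyson, E.~H. Lieb, and B.~Simon.
Phase transitions in quantum spin systems with isotropic and
nonisotropic interactions.
\emph{J. Stat. Phys.} 18:335--383, 1978.

\bibitem{fb}
H.~Falk and L.~W. Bruch.
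Susceptibility and fluctuation.
\emph{Phys. Rev.} 180:442--444, 1969.

\bibitem{fss}
J.~Fr\"ohlich, B.~Simon, and T.~Spencer.
Infrared bounds, phase transitions and continuous symmetry breaking.
\emph{Comm. Math. Phys.} 50:79--95, 1976.

\bibitem{han}
X.~Han.
Infrared bound for the $O(N)$ model with Villain-type interaction on
the torus of dimension $d\geq3$.
arXiv:2611.41598, 2026.

\bibitem{ks}
Y.~Kamijima and A.~Sakai.
Mean-field behavior of the quantum Ising susceptibility and a new lace
expansion for the classical Ising model.
arXiv:2501.06592, 2025.

\bibitem{qiu}
Z.~Qiu.
Upper and lower bounds for the critical point of the three-dimensional
Ising model.
arXiv:2611.31872, 2026.

\bibitem{sml}
T.~D. Schultz, D.~C. Mattis, and E.~H. Lieb.
Two-dimensional Ising model as a soluble problem of many fermions.
\emph{Rev. Mod. Phys.} 36:856--871, 1964.

\bibitem{sokal}
A.~D. Sokal.
An alternate constructive approach to the $\varphi^4_3$ quantum field
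theory, and a possible destructive approach to $\varphi^4_4$.
\emph{Ann. Inst. H. Poincar\'e Sect.~A} 37:317--398, 1982.

\bibitem{suzuki}
M.~Suzuki.
Relationship between $d$-dimensional quantal spin systems and
$(d+1)$-dimensional Ising systems.
\emph{Prog. Theor. Phys.} 56:1454--1469, 1976.

\end{thebibliography}

\end{document}
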